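\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{pwa}[theorem]{Problem we address}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{ourassum}{Our Assumptions}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bB}{\mathbb B}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\V}{\mathbf V}
\newcommand{\bj}{\mathbf j}
\newcommand{\cI}{\mathcal I}
\newcommand{\Hchi}{\mathcal H(\chi)}
\newcommand{\rest}{{\restriction}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\hgt}{\operatorname{ht}}
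\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\NR}{\operatorname{NR}}
\newcommand{\Rfl}{\operatorname{Ref}}
\newcommand{\PART}[2]{\bigskip\begin{center}\LARGE Part #1: #2\end{center}
\renewcommand{\thesection}{#1.\arabic{section}}}

\title{The first cardinal at which almost free groups exist\\ and are all Whitehead can be a successor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a regular $\kappa>\aleph_0$ a G\"obel cardinal if there are non-free $\kappa$--free Abelian groups of cardinality $\kappa$ and all of them are Whitehead. Shelah proved that GCH is consistent with an inaccessible G\"obel cardinal, and later asked whether, under GCH, the first G\"obel cardinal can be accessible. We show that it can. From $\omega_1$ supercompact cardinals we obtain a model of GCH which has a G\"obel cardinal and no inaccessible one. We also obtain a model of GCH in which every sufficiently large regular cardinal is a G\"obel cardinal.
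\end{abstract}

\section*{Annotated Content}

\noindent{\bf Section 0: Introduction.} We state the problem and the two theorems, and collect the background.

\medskip\noindent{\sc Part A} concerns an inaccessible cardinal $\lambda$.

\smallskip\noindent{\bf Section A.1: Amalgams over the Cantor tree.} Continuum many splitting problems with layered quotients can be solved continuously in the parameter (\ref{game}).

\smallskip\noindent{\bf Section A.2: The forcing.} We define a $(<\lambda)$--support iteration, in two versions.

\smallskip\noindent{\bf Section A.3: The iteration theorem.} Both versions preserve a stationary set, and one of them preserves a non-Whitehead group (\ref{iter}).

\medskip\noindent{\sc Part B} concerns the cardinals above $\lambda$.

\smallskip\noindent{\bf Section B.4: Groups in the successor of a singular.} A reflection principle makes all almost free groups layered (\ref{alllayered}). We also give a condition for such groups to exist (\ref{exist}).

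\smallskip\noindent{\bf Section B.5: Preparing the universe.} We collapse the cardinals above $\lambda$ and take care of the inaccessibles below it.

\smallskip\noindent{\bf Section B.6: The applications.} We prove the two theorems.

\setcounter{section}{-1}
\section{Introduction}

All groups are Abelian. A group is {\em $\kappa$--free} if its subgroups of cardinality $<\kappa$ are free, and $G$ is {\em Whitehead} if $\operatorname{Ext}(G,\Z)=0$.

\begin{definition}
A regular $\kappa>\aleph_0$ is a {\em G\"obel cardinal} if
\begin{description}
\item[(a)] there is a non-free $\kappa$--free group of cardinality $\kappa$, and
\item[(b)] every $\kappa$--free group of cardinality $\kappa$ is Whitehead.
\end{description}
\end{definition}

G\"obel asked whether such a cardinal is consistent with GCH. The main application of the iteration theory of Shelah \cite{Sh587} is a positive answer, in which $\kappa$ is an inaccessible that was weakly compact in the ground model. The introduction of that paper asks about successors of regular cardinals, about successors of singular cardinals, and about many cardinals at once.

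The later results on successors were negative. In \cite{Sh667} it is shown that under GCH no stationary subset of the successor of a singular has uniformization for all ladder systems. In \cite{Sh914} it is shown that under GCH a G\"obel cardinal must be inaccessible if all smaller Whitehead groups are free. The following is left open there (Question 0.4), and is identified with Problem F4 of Eklof and Mekler \cite{EM}.

\begin{pwa}\label{problem}
Assume GCH. Can the first G\"obel cardinal be accessible?
\end{pwa}

\begin{theorem}\label{main}
If ZFC is consistent with the existence of $\omega_1$ supercompact cardinals, then the following is consistent with ZFC $+$ GCH: there is an inaccessible $\lambda$ such that $\lambda^{+\omega_1+1}$ is a G\"obel cardinal, and no inaccessible cardinal is a G\"obel cardinal. In particular, the first G\"obel cardinal is then a successor.
\end{theorem}

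The next theorem answers the three questions from \cite{Sh587} in one model.

\begin{theorem}\label{second}
If ZFC is consistent with a supercompact cardinal and an inaccessible above it, then the following is consistent with ZFC $+$ GCH: there is an inaccessible $\lambda$ such that every $\lambda$--free group, of any cardinality, is Whitehead, and every regular $\kappa\geq\lambda$ is a G\"obel cardinal.
\end{theorem}

The idea for \ref{main} is as follows. We single out a class of groups, the {\em layered} ones. At $\lambda$ we make every layered $\lambda$--free group Whitehead, while some other $\lambda$--free group stays non-Whitehead. At $\kappa=\lambda^{+\omega_1+1}$ we arrange that almost free groups exist, that all of them are layered, and that all of them are built from $\lambda$--free groups of cardinality $\leq\lambda$.

The trees of conditions in \S A.3, and the use of small models to fix parts of a splitting in advance in \ref{game}, are adapted from \cite{Sh587}. Adding a non-reflecting stationary set and later destroying it goes back to Kunen \cite{Ku}. The new points are \ref{amalgam}, the preservation of a non-Whitehead group in \ref{iter}, and \ref{alllayered}. Other borrowed arguments are credited where they occur.

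Our large cardinal assumptions are much stronger than that of \cite{Sh587}, and we do not claim they are optimal. We do not determine which successor is the first G\"obel cardinal in the model of \ref{main}, nor whether under GCH a G\"obel cardinal can lie below the first inaccessible.

\subsection{Background: Abelian groups}

A group is {\em filtered by} groups of some kind if it is the union of an increasing continuous chain, starting at $0$, whose successive quotients are of that kind.

\begin{definition}
A group is {\em layered} if it is filtered by $\aleph_1$--free groups of cardinality $\leq\aleph_1$.
\end{definition}

Free groups are layered, and so are subgroups of layered groups and groups filtered by layered groups. A group filtered by free groups is free. Hence a group filtered by $\aleph_1$--free groups, and in particular a layered group, is $\aleph_1$--free.

\begin{fact}\label{cited}
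\begin{enumerate}
\item (Eklof's lemma, \cite[Ch.~XII]{EM}) A group filtered by Whitehead groups is Whitehead.
\item (Singular compactness \cite{Sh52}, in the form for filtered modules, see \cite{Ek}, \cite[Ch.~7]{GT}) If $|X|$ is singular and all subgroups of $X$ of smaller cardinality are layered, then $X$ is layered.
\item (\cite{Sh161}, see \cite[Ch.~VII]{EM}) Let $\kappa>\aleph_0$ be regular. Suppose some family of $\kappa$ countable sets has no transversal (one-to-one choice function), while each subfamily of cardinality $<\kappa$ has one. Then there is a non-free $\kappa$--free group of cardinality $\kappa$, and even a strongly $\kappa$--free one.
\item (\cite[Ch.~II, IV]{EM}) If $\tau$ is weakly compact, $\tau$--free groups of cardinality $\tau$ are free. If $\tau$ is supercompact, all $\tau$--free groups are free.
\end{enumerate}
\end{fact}

By (3), our theorems also hold with ``strongly $\kappa$--free'', the version used in \cite{Sh587}.

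Let $N\subseteq N'$ be elementary submodels of $\Hchi$. We allow $N'=\Hchi$, and we allow $N=\emptyset$, reading $X\cap\emptyset$ as $0$. Let $N^*$ be $N$ if $N\neq\emptyset$, and $N'$ otherwise. For a group $X\in N^*$, call $X[N,N']=(X\cap N')/(X\cap N)$ a {\em slice} of $X$.

\begin{fact}\label{slices}
\begin{enumerate}
\item Slicing preserves short exact sequences from $N^*$, and direct sums from $N^*$ whose index set is included in $N^*$.
\item Slices of free groups are free. If $\omega_1\subseteq N^*$, slices of layered groups are layered.
\item If $|X|>\theta\geq\aleph_0$ and $y\in\Hchi$, there is an increasing continuous chain of models $N_\alpha$ covering $X$, with $N_0=\emptyset$, $\theta\cup\{\theta,X,y\}\subseteq N_1$ and $|N_\alpha|<|X|$. Then $X$ is filtered by the slices $X[N_\alpha,N_{\alpha+1}]$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (1) follows from elementarity, and (3) from the L\"owenheim--Skolem theorem. If $I\in N^*$ is a basis of $X$, then $I\cap(N'\setminus N)$ gives a basis of the slice. If $\langle X_\varepsilon\rangle\in N^*$ shows that $X$ is layered, consider the images of the $X_\varepsilon\cap N'$ in the slice. The $\varepsilon$-th quotient of this chain is $X_{\varepsilon+1}/X_\varepsilon$ when $\varepsilon\in N'\setminus N$, and is $0$ otherwise.
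\end{proof}

An extension of $G$ by $\Z$ is given by a symmetric cocycle $c:G\times G\to\Z$. A {\em splitting} of a subgroup $X\leq G$ is a function $f:X\to\Z$ with $f(x+y)=f(x)+f(y)+c(x,y)$. So $G$ is Whitehead if and only if it has a splitting for every $c$. Two splittings of $X$ differ by a homomorphism. If $X\leq Y$ and $Y/X$ is free, then splittings and homomorphisms extend from $X$ to $Y$.

A {\em ladder} at $\delta$ is an increasing cofinal sequence of length $\cf(\delta)$. Recall that if $S\subseteq S^\tau_\theta$ is non-reflecting and $\gamma<\tau$, then any ladders at the points of $S\cap\gamma$ have pairwise disjoint end segments. We also use the following remark on the $2$--adic integers.
\begin{description}
\item[$(\dagger)$] Given integers $h_n$, we can choose $a(n)\in\{0,1\}$, depending only on $h_0,\dots,h_n$, so that $\sum_n2^n(h_n+a(n))=1/3$.
\end{description}
[Why? Choose $a(n)$ to make the $n$-th partial sum correct modulo $2^{n+1}$.]

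\begin{fact}\label{ladder}
Let $\tau>\aleph_0$ be regular and $T\subseteq S^\tau_\omega$ non-reflecting. For $\delta\in T$ let $\eta_\delta$ be a ladder and $a_\delta\in{}^\omega2$. Assume
\begin{description}
\item[$(\circledast)$] for every $h:\tau\to\Z$ there is $\delta\in T$ with $\sum_n2^n\big(h(\eta_\delta(n))+a_\delta(n)\big)=1/3$.
\end{description}
Then some $\tau$--free group of cardinality $\tau$ is not Whitehead. If $\diamondsuit_T$ holds, the $a_\delta$ can be chosen to satisfy $(\circledast)$.
\end{fact}

\begin{proof}
Let $F$ be free on $x_\alpha$ ($\alpha<\tau$) and $y_{\delta,n}$ ($\delta\in T$, $n<\omega$). Let $K$ be generated by the independent elements $w_{\delta,n}=2y_{\delta,n+1}-y_{\delta,n}-x_{\eta_\delta(n)}$. Given $\gamma<\tau$, choose disjoint end segments $\eta_\delta\rest[n_\delta,\omega)$ for $\delta\in T\cap\gamma$. The subgroup of $F/K$ generated by the generators with first index below $\gamma$ has a basis: the $y_{\delta,n}$ with $n\geq n_\delta$, and the $x_\alpha$ with $\alpha$ outside these end segments. So $F/K$ is $\tau$--free.

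If $F/K$ were Whitehead, $w_{\delta,n}\mapsto a_\delta(n)$ would extend to a homomorphism $\Phi:F\to\Z$. For $h(\alpha)=\Phi(x_\alpha)$, the sum in $(\circledast)$ telescopes to the integer $-\Phi(y_{\delta,0})$ for every $\delta$, a contradiction. For the last sentence, apply $(\dagger)$ to the function guessed at $\delta$.
\end{proof}

\subsection{Background: forcing}

As in \cite{Sh587}, $q\geq p$ means that $q$ is stronger than $p$. For reverse Easton iterations, absorption into Levy collapses and lifting of embeddings see \cite{Cu}. GCH can be forced while preserving supercompact cardinals \cite{Me}.

For regular $\theta<\tau=\tau^{<\tau}$, let $\NR(\tau,\theta)$ be the forcing that adds a non-reflecting stationary subset of $S^\tau_\theta$ by initial segments. It has cardinality $\tau$ and is $(<\theta)$--directed closed. It is also $\tau$--strategically closed, meaning that the good player can get through all stages below $\tau$. A Cohen subset of $\tau$ forces $\diamondsuit_S$ for every stationary $S\subseteq\tau$ of the ground model.

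\begin{fact}\label{laver}
Assume GCH and let $\lambda$ be supercompact. Some forcing of cardinality $\lambda$ preserves GCH and makes the supercompactness of $\lambda$ indestructible by those $(<\lambda)$--directed closed forcings which force GCH.
\end{fact}

\noindent[Why? Follow Laver \cite{La}, using a guessed iterand only if it forces GCH. The lifting argument is unchanged. At a limit $\alpha$ of non-trivial stages, GCH below $\alpha$ follows from the closure of the tails. If $\alpha$ is inaccessible, the forcing so far has cardinality $\alpha$. If $\alpha$ is singular, it has cardinality $\leq\alpha^+$, and the closure of the tails gives $2^\alpha=\alpha^{\cf(\alpha)}=\alpha^+$.]

\subsection{Notation}

We write $S^\tau_\theta=\{\delta<\tau:\cf(\delta)=\theta\}$. The cardinal $\chi$ is regular and large enough, and $\Hchi$ carries $\in$ and a well-order. A dot marks a forcing name. The letter $j$ ranges over $\omega_1$, and $\bj$ denotes elementary embeddings.

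\PART{A}{The inaccessible}

\begin{ourassum}
GCH holds and $\lambda$ is inaccessible. We treat two cases together. In the {\em layered case}, used for \ref{main}, let $\Lambda={}^\omega2$. In the {\em full case}, used for \ref{second}, let $\Lambda$ consist of the zero sequence alone. Put $\Lambda_n=\{r\rest n:r\in\Lambda\}$.
\end{ourassum}

\section{Amalgams over the Cantor tree}

Let $W_s$ be groups for $s\in{}^{<\omega}2$. Put $W=\bigoplus_sW_s$, and let $B_s=\bigoplus\{W_t:t\subseteq s,\ t\text{ finite}\}$ for $s\in{}^{\leq\omega}2$. For each $r\in{}^\omega2$ let $C_r$ be a group containing $B_r$. The {\em amalgam} $C$ of this system is defined by the exact sequence
\[0\longrightarrow\bigoplus_rB_r\longrightarrow W\oplus\bigoplus_rC_r\longrightarrow C\longrightarrow0,\tag{$*$}\]
where $b\in B_r$ is sent to $(b,-b)\in W\oplus C_r$. The groups $W$ and $C_r$ embed in $C$, the $C_r$ generate $C$, and $C/W=\bigoplus_rC_r/B_r$.

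\begin{proposition}\label{amalgam}
If $W_\emptyset=0$, all $C_r/B_{r\rest n}$ are free, and all $C_r/B_r$ are layered, then $C$ is free.
\end{proposition}

\begin{proof}
Each $W_s$ is free, since it embeds in one of the groups $C_r/B_{r\rest n}$.

\begin{claim}\label{countable}
In any system with $W_\emptyset=0$ and all $C_r/B_{r\rest n}$ $\aleph_1$--free, the amalgam is $\aleph_1$--free.
\end{claim}

\noindent{\em Proof of the claim:} A countable subgroup lies in $\sum_{m<\omega}C_{r_m}$ for some distinct $r_m$. The groups $C_r/B_r$ are independent in $C/W$. Hence
\[C_{r_m}\cap\sum_{l<m}C_{r_l}=B_{r_m}\cap\sum_{l<m}B_{r_l}=B_{r_m\rest n},\]
where $r_m\rest n$ is the longest initial segment shared with an earlier $r_l$ (and $n=0$ for $m=0$). So the sum is filtered by $\aleph_1$--free groups, which proves the claim.

\medskip
We now use induction on $|C|$. The claim covers countable $C$.

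{\sc Case 1:} $|C|=\aleph_1$. By \ref{slices}(3) and the claim, it is enough to show that $C/(C\cap N)$ is $\aleph_1$--free for every countable $N\prec\Hchi$ containing the system. The group $C\cap N$ is generated by $W\cap N$ and the $C_r\cap N$ for $r\in N$. So $C/(C\cap N)$ is the amalgam of the system
\[W'_s=W_s/(W_s\cap N),\qquad C'_r=\begin{cases}C_r/(C_r\cap N)&\text{if }r\in N,\\ C_r/\bigoplus_n(W_{r\rest n}\cap N)&\text{if }r\notin N.\end{cases}\]
If $r\in N$, then $C'_r/B'_{r\rest n}$ is a slice of a free group. If $r\notin N$, it contains the free group $\bigoplus_{m>n}W'_{r\rest m}$, with quotient $C_r/B_r$. In both cases it is $\aleph_1$--free, and \ref{countable} applies.

{\sc Case 2:} $|C|>\aleph_1$. Use \ref{slices}(3) with $\theta=\aleph_1$ and the system as parameter. By CH, ${}^\omega2\subseteq N_1$. So by \ref{slices}(1), applied to $(*)$, each slice of $C$ is the amalgam of the corresponding slices of the $W_s$ and $C_r$. By \ref{slices}(2) the sliced system satisfies our hypotheses. By induction all these slices are free, and so is $C$.
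\end{proof}

\begin{hypothesis}\label{system}
Let $1\leq k<\omega$, and let $\delta_n$ ($n\geq k$) be infinite cardinals with $\cf(\delta_{n+1})>\delta_n$. For $r\in\Lambda$, $C_r$ is a free group with a cocycle $c_r$, and its universe is an ordinal $\geq\sup_n\delta_n$. We assume:
\begin{description}
\item[(a)] for $n\geq k$, the set $\delta_n$ is a subgroup $B_{r\rest n}$ of $C_r$, and this group and the restriction of $c_r$ to it depend only on $r\rest n$;
\item[(b)] $C_r/B_{r\rest n}$ is free for $n\geq k$;
\item[(c)] in the layered case, $C_r/B_r$ is layered, where $B_r=\bigcup_nB_{r\rest n}$.
\end{description}
\end{hypothesis}

Consider the following game. First INC chooses splittings $f_s$ of $B_s$ for $s\in\Lambda_k$. In round $n\geq k$, for each $s\in\Lambda_{n+1}$, COM chooses $g_s\in{}^{<\delta_{n+1}}\Z$ which extends $f_{s\rest n}$ and can be extended to a splitting of $B_s$. Then INC chooses such splittings $f_s\supseteq g_s$. The player COM wins if, for every $r\in\Lambda$, the function $\bigcup_nf_{r\rest n}$ extends to a splitting of $C_r$.

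\begin{proposition}\label{game}
Under Hypothesis \ref{system}, {\rm COM} has a winning strategy.
\end{proposition}

\begin{proof}
In the full case let $C$ be the only $C_r$. In the layered case let $W_s$ be $0$ below level $k$, be $B_s$ on level $k$, and be a complement of $B_{s\rest n}$ in $B_s$ on level $n+1>k$; let $C$ be the amalgam. Put $C^n=\sum_{s\in\Lambda_n}B_s\leq C$. Then $C$ and all $C/C^n$ are free. In the layered case this follows from \ref{amalgam}, since $C/C^n$ is the amalgam of the groups $C_r/B_{r\rest n}$.

There are splittings $\varphi_r$ of $C_r$ such that $\varphi_{r\rest n}:=\varphi_r\rest B_{r\rest n}$ depends only on $r\rest n$.
[Why? Only the layered case needs an argument. Going up the tree, choose splittings $\psi_s$ of $B_s$ extending one another, and let $\psi_r=\bigcup_n\psi_{r\rest n}$. Choose any splittings $\psi'_r$ of the free groups $C_r$. Since $C$ is free, $(*)$ splits. So there are homomorphisms $a:W\to\Z$ and $b_r:C_r\to\Z$ with $a-b_r=\psi_r-\psi'_r$ on $B_r$. Take $\varphi_r=\psi'_r-b_r$, which equals $\psi_r-a$ on $B_r$.]

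Choose increasing $N_n\prec\Hchi$ with $|N_n|=\delta_n$, $C^n\subseteq N_n$ and $C,\langle C^m:m\geq k\rangle\in N_n$. Put $L_n=C\cap N_n$. By \ref{slices}(2), the groups $C/(L_n+C^{n+1})$ and $C/\bigcup_nL_n$ are free.

During the play COM builds homomorphisms $\Phi_n:C\to\Z$ such that
\[f_s=\varphi_s+\Phi_n\rest B_s\quad(s\in\Lambda_n),\qquad \Phi_{n+1}\rest L_n=\Phi_n\rest L_n.\]
The first one, $\Phi_k$, exists because $C^k=\bigoplus_{s\in\Lambda_k}B_s$ and $C/C^k$ is free.

Consider round $n$. As $\cf(\delta_{n+1})>|L_n|$, there is $\alpha\in[\delta_n,\delta_{n+1})$ such that every element of $L_n\cap C^{n+1}$ is a sum of elements of the groups $B_s$, $s\in\Lambda_{n+1}$, which as ordinals are below $\alpha$. COM plays $g_s=(\varphi_s+\Phi_n\rest B_s)\rest\alpha$. After the reply, the homomorphisms $f_s-\varphi_s$ agree with $\Phi_n$ on $B_{s\rest n}$, so together they define a homomorphism on $C^{n+1}$. By the choice of $\alpha$, it agrees with $\Phi_n$ on $L_n\cap C^{n+1}$. Hence it and $\Phi_n\rest L_n$ have a common extension to $L_n+C^{n+1}$, and then to $C$. This is $\Phi_{n+1}$.

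At the end, $\bigcup_n\Phi_n\rest L_n$ extends to a homomorphism $\Phi:C\to\Z$. The splitting $\varphi_r+\Phi\rest C_r$ extends every $f_{r\rest n}$.
\end{proof}

\section{The forcing}

A condition in $\bQ_0$ consists of an ordinal $\alpha<\lambda$, its {\em height}; a set $t\subseteq S^\lambda_\omega\cap(\alpha+1)$ which reflects at no ordinal $\leq\alpha$; and, for each $\delta\in t$, a ladder $\eta_\delta$ and $a_\delta\in{}^\omega2$. The order is end extension. Let $T$ be the union of the sets $t$ in the generic filter. Let $\bR$ be the forcing of closed bounded subsets of $\lambda$ disjoint from $T$, ordered by end extension.

\begin{definition}
A {\em task} is a triple $(G,c,E)$, where $G$ is a group with universe $\lambda$, $c$ is a cocycle on $G$, and $E$ is a club of $\lambda$ such that for $\gamma<\gamma'$ in $E$:
\begin{description}
\item[(a)] $\gamma$ is a free subgroup $G\rest\gamma$ of $G$;
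\item[(b)] if $\gamma\notin T$, then $(G\rest\gamma')/(G\rest\gamma)$ is free;
\item[(c)] in the layered case, $(G\rest\gamma')/(G\rest\gamma)$ is layered, whether or not $\gamma\in T$.
\end{description}
The forcing of the task is the set of $f\in{}^{<\lambda}\Z$ which extend to a splitting of $G\rest\gamma$ for some $\gamma\in E\setminus T$, ordered by inclusion.
\end{definition}

By (b), such an $f$ extends to a splitting of $G\rest\gamma'$ for all large enough $\gamma'\in E$.

\begin{definition}
We define $\bP_\xi$ for $1\leq\xi\leq\lambda^+$. For $0<\zeta<\lambda^+$, a bookkeeping described below gives a $\bP_\zeta$--name $(\dot G_\zeta,\dot c_\zeta,\dot E_\zeta)$ for a task. Let $\dot\bQ_\zeta$ name its forcing.

\smallskip\noindent{\bf A condition} in $\bP_\xi$ is a function $p$ with $0\in\dom(p)\subseteq\xi$, $|\dom(p)|<\lambda$ and $p(0)\in\bQ_0$, such that for nonzero $\zeta\in\dom(p)$
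\[p\rest\zeta\in\bP_\zeta,\qquad p(\zeta)\in{}^{<\lambda}\Z,\qquad p\rest\zeta\Vdash p(\zeta)\in\dot\bQ_\zeta.\]
{\bf The order} is coordinatewise extension. Let $\hgt(p)$ and $t^p$ be the height and the set $t$ of $p(0)$.

\smallskip
Let $\bS_\xi$ be the set of pairs $(p,e)$ such that $p\in\bP_\xi$, $e$ is a closed set disjoint from $t^p$ with $\max(e)=\hgt(p)$, and for nonzero $\zeta\in\dom(p)$
\[\dom(p(\zeta))\in e\quad\text{and}\quad p\rest\zeta\Vdash\dom(p(\zeta))\in\dot E_\zeta.\]
The second coordinate is ordered by end extension. Write $(p,e)\rest\zeta=(p\rest\zeta,e)$, $\bP=\bP_{\lambda^+}$ and $\bS=\bS_{\lambda^+}$.
\end{definition}

Note that the $p(\zeta)$ are ground model sequences, not names. Clearly $\bP_\zeta$ is a complete suborder of $\bP_\xi$ for $\zeta\leq\xi$. If $(p,e)\in\bS_\xi$, then $p\rest\zeta$ forces that $p(\zeta)$ is a splitting of its domain.

\begin{proposition}\label{basic}
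Let $1\leq\xi\leq\lambda^+$.
\begin{enumerate}
\item Every directed subset of $\bS_\xi$ of cardinality $<\lambda$ has an upper bound, called its {\em union}. It is obtained by taking unions in each coordinate and, if the heights have no maximum, putting their supremum in $e$ and not in $t$.
\item If $(p,e)\in\bS_\xi$, $\zeta\leq\xi$ and $(p,e)\rest\zeta\leq(q,e')\in\bS_\zeta$, then $(q\cup p\rest[\zeta,\xi),e')\in\bS_\xi$.
\item If $p\in\bP_\xi$ and $e\subseteq\hgt(p)+1$ is closed and disjoint from $t^p$, then there is $(q,e')\in\bS_\xi$ such that $q\geq p$ and $e'$ end extends $e$.
\item $\bP_\xi$ adds no sequences of ordinals of length $<\lambda$, and $\bS_\xi$ is dense in $\bP_\xi*\dot\bR$. Both $\bP_\xi$ and $\bS_\xi$ are $\lambda^+$--cc and have cardinality $\leq\lambda^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\xi$.

1) Let $(p,e)$ be the union. The set $e$ shows that $t^p$ does not reflect at a new height. By induction on $\zeta$, $p\rest\zeta$ is a condition. Indeed, $\dom(p(\zeta))$ belongs to the closed set $e$, so it is not in $t^p$. Moreover $p\rest\zeta$ forces that it belongs to the closed set $\dot E_\zeta$, and that $p(\zeta)$ is an increasing union of splittings. So $p\rest\zeta\Vdash p(\zeta)\in\dot\bQ_\zeta$.

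2) This is immediate from the definitions.

3) For $\xi=1$, increase the height by one and add the new height to $e$.

Let $\xi=\zeta+1$. Extend $(p\rest\zeta,e)$ to $(q_0,e_0)\in\bS_\zeta$, and let $f_0=p(\zeta)$, or $\emptyset$ if this is undefined. By (3) and (4) for $\zeta$, choose successively $(q_{n+1},e_{n+1})\geq(q_n,e_n)$ in $\bS_\zeta$, $\gamma_n$ and $f_{n+1}\supseteq f_n$ such that $\hgt(q_n)<\gamma_n<\hgt(q_{n+1})$ and
\[q_{n+1}\Vdash\text{``}\gamma_n\in\dot E_\zeta\setminus\dot T\text{ and }f_{n+1}\text{ is a splitting of }\dot G_\zeta\rest\gamma_n\text{''}.\]
Take the union of the $(q_n,e_n)$ and put $\bigcup_nf_n$ in coordinate $\zeta$.

For limit $\xi$, go through $\dom(p)$ in increasing order, using the successor case at each point and unions at limits.

4) By (3), the map $(p,e)\mapsto p$ is a projection from the $(<\lambda)$--closed forcing $\bS_\xi$ onto a dense subset of $\bP_\xi$. So $\bP_\xi$ adds no short sequences, and then (3) gives the density. The chain condition follows from the $\Delta$--system lemma, since conditions that agree on their common domain (and have the same $e$) are compatible. The cardinality is at most $(\lambda^+)^{<\lambda}=\lambda^+$.
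\end{proof}

By (4), every task of $\V^{\bP}$ belongs to some $\V^{\bP_\zeta}$, being a task is absolute between these models, and each stage has $\leq\lambda^+$ nice names for tasks. So we can choose the bookkeeping so that every task of $\V^{\bP}$ is used at some stage. By density,
\begin{description}
\item[$(\boxplus)$] in $\V^{\bP}$, for every task $(G,c,E)$ there is a splitting of $G$ for $c$.
\end{description}

\section{The iteration theorem}

\begin{theorem}\label{iter}
$\bP$ forces that $T$ is stationary. In the layered case it also forces $(\circledast)$ of \ref{ladder} for $\langle\eta_\delta,a_\delta:\delta\in T\rangle$, so some $\lambda$--free group of cardinality $\lambda$ is not Whitehead.
\end{theorem}

For the rest of this section fix $p^*\in\bP$, a name $\dot E$ for a club of $\lambda$, and a name $\dot h$ for a function from $\lambda$ to $\Z$. We first prepare conditions for all the moves that COM might make at the various coordinates. Afterwards we play the games, one coordinate at a time.

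Given cardinals $\delta_m<\lambda$ and sets $w_m\in[\lambda^+]^{<\lambda}$, let $U_n$ be the set of functions $u$ with domain $\{(m,\zeta):m<n,\ 0<\zeta\in w_m\}$ such that $u(m,\zeta)\in{}^{<\delta_{m+1}}\Z$. For $u\in U_{n+1}$ let $u^-\in U_n$ be its restriction. Write $u\equiv_\xi v$ if $u$ and $v$ agree on all pairs $(m,\zeta)$ with $\zeta<\xi$. A family of conditions $s^u\in\bS$ is {\em coherent} if, for all $\xi\geq1$,
\[u\equiv_\xi v\quad\Rightarrow\quad s^u\rest\xi=s^v\rest\xi.\]
In particular, all members of a coherent family have the same coordinate $0$ and the same $e$.

\begin{proposition}\label{tree}
There are increasing cardinals $\delta_n<\lambda$ with $\cf(\delta_{n+1})>\delta_n$, increasing sets $w_n$ with $w_0=\{0\}$, and coherent families $\langle s^u_n=(p^u_n,e_n):u\in U_n\rangle$ such that $p^\emptyset_0\geq p^*$ and, for $u\in U_{n+1}$:
\begin{description}
\item[(a)] $s^u_{n+1}\geq s^{u^-}_n$, $\dom(p^u_{n+1})=w_{n+1}$ and $\hgt(p^u_{n+1})=\delta_{n+1}$;
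\item[(b)] for nonzero $\zeta\in w_{n+1}$, the sequence $p^u_{n+1}(\zeta)$ has domain $\delta_{n+1}$, and $p^u_{n+1}\rest\zeta$ decides the restrictions of $\dot G_\zeta$ and $\dot c_\zeta$ to $\delta_{n+1}$;
\item[(c)] $p^u_{n+1}$ decides $\dot h(\delta_n)$ and forces $\delta_{n+1}\in\dot E$;
\item[(d)] if $0<\zeta\in w_n$ and $u(n,\zeta)\supseteq p^{u^-}_n(\zeta)$, then either $u(n,\zeta)\subseteq p^u_{n+1}(\zeta)$ or $p^u_{n+1}\rest\zeta\Vdash u(n,\zeta)\notin\dot\bQ_\zeta$.
\end{description}
\end{proposition}

\begin{proof}
Let $\delta_0=\omega$ and get $s^\emptyset_0$ from \ref{basic}(3). Suppose level $n$ is built. A {\em candidate} is an extension $u$ of some $u^-\in U_n$ by values $u(n,\zeta)\in{}^{<\lambda}\Z$ for nonzero $\zeta\in w_n$. An {\em approximation} is a coherent family $\langle s^u:u\in X\rangle$, on a non-empty set $X$ of fewer than $\lambda$ candidates, such that each $s^u$ is above $s^{u^-}_n$ and satisfies (d). Note that (d) persists when a condition is strengthened. So we can take unions of increasing sequences of approximations of length $<\lambda$.

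\begin{claim}\label{treat}
Given an approximation on $X$, a candidate $u$ and an open dense $\cI\subseteq\bP$, there is a stronger approximation on $X\cup\{u\}$ in which the first component of $s^u$ lies in $\cI$.
\end{claim}

\noindent{\em Proof of the claim:} We first find $s\geq s^{u^-}_n$ which satisfies (d) for $u$, and such that $s\rest\xi\geq s^v\rest\xi$ whenever $v\in X$ and $v\equiv_\xi u$. If $u\in X$, take $s=s^u$.

Otherwise, the conditions $s^v\rest\xi$ with $v\in X$ and $v\equiv_\xi u$ form a chain, by coherence. Let $\xi^*$ be the supremum of the $\xi$ that occur. The union of the chain lies in $\bS_{\xi^*}$ and is above $s^{u^-}_n\rest\xi^*$. Combine it with $s^{u^-}_n$ by \ref{basic}(2). For $\zeta<\xi^*$, clause (d) is inherited from any $v\equiv_{\zeta+1}u$.

Now go through the $\zeta\in w_n\setminus\xi^*$ in increasing order, taking unions at limits. When we reach $\zeta$, coordinate $\zeta$ is still $p^{u^-}_n(\zeta)$. Strengthen the part below $\zeta$ to decide whether $u(n,\zeta)\in\dot\bQ_\zeta$. If the answer is positive and $u(n,\zeta)\supseteq p^{u^-}_n(\zeta)$, put $u(n,\zeta)$ in coordinate $\zeta$ and use \ref{basic}(3) to bring the part below $\zeta+1$ back into $\bS_{\zeta+1}$. This produces $s$.

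Strengthen $s$ so that its first component is in $\cI$, and take it as the new $s^u$. For $v\in X\setminus\{u\}$, let $\xi_v$ be the largest $\xi$ with $v\equiv_\xi u$, and replace $s^v\rest\xi_v$ by $s\rest\xi_v$, using \ref{basic}(2). If $v\equiv_\xi v'$, then either $\xi_v,\xi_{v'}\geq\xi$ or $\xi_v=\xi_{v'}$. So the new family is coherent, which proves the claim.

\medskip
Start with the candidates whose new values are all empty, and $s^u=s^{u^-}_n$. Fix a regular $\theta<\lambda$ above $\delta_n+|w_n|$. We make $\theta$ rounds, taking unions at all limits.

At the start of round $\varepsilon$, let $z_\varepsilon$ be the union of the domains of the current conditions. Choose a cardinal $\alpha_\varepsilon<\lambda$ above $\delta_n$, the current height and all earlier $\alpha_{\varepsilon'}$. Let $\cI_\varepsilon$ be the set of $p\in\bP$ such that:
\begin{itemize}
\item $p$ decides $\dot h(\delta_n)$ and forces that $\dot E$ meets the interval $(\alpha_\varepsilon,\hgt(p))$;
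\item for nonzero $\zeta\in z_\varepsilon$, $\dom(p(\zeta))>\alpha_\varepsilon$, and $p\rest\zeta$ decides the addition of $\dot G_\zeta$ and $\dot c_\zeta$ on $\alpha_\varepsilon\times\alpha_\varepsilon$.
\end{itemize}
This set is open dense by \ref{basic}(4). Apply \ref{treat} with $\cI_\varepsilon$, in turn, to every candidate whose new values have length $<\alpha_\varepsilon$. There are fewer than $\lambda$ such candidates.

Let $\delta_{n+1}=\sup_\varepsilon\alpha_\varepsilon$ and $w_{n+1}=\bigcup_\varepsilon z_\varepsilon$. Since $\cf(\delta_{n+1})=\theta>|w_n|$, each $u\in U_{n+1}$ is treated in all sufficiently late rounds. So the final union satisfies (a)--(d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{iter}]
Take the objects of \ref{tree}, and let $\delta=\sup_n\delta_n$ and $w=\bigcup_nw_n$. For each $r\in\Lambda$ we shall find $u^r_n\in U_n$ and $q^r\in\bP$ such that:
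\begin{description}
\item[$(\alpha)$] $(u^r_{n+1})^-=u^r_n$, and $u^r_n$ depends only on $r\rest n$;
\item[$(\beta)$] $q^r\geq p^r_n:=p_n^{u^r_n}$ for all $n$;
\item[$(\gamma)$] $q^r$ forces $\delta\in T$, $\eta_\delta(n)=\delta_n$ and $a_\delta(n)=r(n+1)$ for all $n$.
\end{description}

We work through the coordinates $\zeta\in w$ in increasing order, for all $r$ together. On reaching $\zeta>0$ we shall have defined the $u^r_n$ at all coordinates below $\zeta$. By coherence this determines $p^r_n\rest\zeta$, which depends only on $r\rest n$. We shall also have $(q^r,e^r)\in\bS_\zeta$ with $q^r\geq p^r_n\rest\zeta$ for all $n$. The pairs $(q^r,e^r)$ increase during the construction, and at limits we take unions. The sets $e^r$ serve only to make these unions possible, and are unrelated to the $e_n$.

{\sc Coordinate $0$.} Take the union over $n$ of the common $0$-th coordinates of level $n$, and put $\delta$ on top as in $(\gamma)$. This is a condition of $\bQ_0$, as $\cf(\delta)=\omega$. Apply \ref{basic}(3) with $e=\emptyset$.

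{\sc Coordinate $\zeta>0$.} Let $k\geq1$ be least with $\zeta\in w_k$. The condition $q^r$ forces $\delta_n\in\dot E_\zeta\setminus\dot T$ for $n\geq k$, hence also $\delta\in\dot E_\zeta$. Strengthen $(q^r,e^r)$ within $\bS_\zeta$ so that $q^r$ decides some $\gamma_r\in\dot E_\zeta\setminus\dot T$ above $\delta$, the group $C_r=\dot G_\zeta\rest\gamma_r$, and the restriction $c_r$ of $\dot c_\zeta$ to it.

Hypothesis \ref{system} holds for these objects in $\V$. Clause (a) follows from \ref{tree}(b). Clauses (b) and (c) follow from the definition of a task, since $\bP_\zeta$ adds no sequences of length $<\lambda$.

We run the game of \ref{game}, with COM following a winning strategy. The function $u^r_k$ has no entry at $\zeta$, so $p^r_k(\zeta)$ is already determined. Let INC begin with $f_{r\rest k}=p^r_k(\zeta)$. When COM plays $\langle g_s:s\in\Lambda_{n+1}\rangle$ in round $n$, define
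\[u^r_{n+1}(n,\zeta)=g_{r\rest(n+1)}.\]
Now $u^r_{n+1}$ is defined at all coordinates $\leq\zeta$. So $f_s=p^r_{n+1}(\zeta)$ is determined, depends only on $s=r\rest(n+1)$, and is a splitting of $B_s$. The sequence $g_s$ extends $p^r_n(\zeta)$. It also extends to a splitting of $B_s$, so $p^r_{n+1}\rest\zeta\Vdash g_s\in\dot\bQ_\zeta$. By \ref{tree}(d), $g_s\subseteq f_s$. Thus the $f_s$ are a legal reply for INC.

COM wins, so for every $r$ some splitting $f^r$ of $C_r$ extends $\bigcup_{n\geq k}p^r_n(\zeta)$. Then $q^r\cup\{(\zeta,f^r)\}\in\bP_{\zeta+1}$. Extend it, together with $e^r$, to a member of $\bS_{\zeta+1}$ by \ref{basic}(3). This completes the step, and with it the construction.

Each $q^r$ is above $p^*$ and forces $\delta\in\dot T\cap\dot E$. So $T$ is forced to be stationary.

In the layered case, $q^r$ forces a value $h_n$ for $\dot h(\delta_n)$, and by \ref{tree}(c) and $(\alpha)$ this value depends only on $r\rest(n+1)$. Let $r(0)=0$, and choose $r(n+1)$ from $h_0,\dots,h_n$ by $(\dagger)$. For this $r$,
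\[q^r\Vdash\sum_n2^n\big(\dot h(\eta_\delta(n))+a_\delta(n)\big)=1/3.\]
As $p^*$ and $\dot h$ were arbitrary, $(\circledast)$ is forced.
\end{proof}

\PART{B}{Above the inaccessible}

\section{Groups in the successor of a singular}

\begin{ourassum}
In this section $\mu$ is a strong limit cardinal of cofinality $\omega_1$, $\kappa=\mu^+$, and $\langle\mu_j:j<\omega_1\rangle$ is an increasing sequence of infinite cardinals with limit $\mu$. For $0<\beta<\kappa$ we fix a surjection $g_\beta:\mu\to\beta$.
\end{ourassum}

A {\em ladder system} $\bar A$ assigns to each limit $\delta<\kappa$ a cofinal set $A_\delta=\{\alpha_{\delta,i}:i<\cf(\delta)\}$ of nonzero ordinals, listed in increasing order. The following is a relative of the Fodor-type reflection of \cite{FJSSU}.

\begin{definition}\label{ref}
A set $S\subseteq\kappa$ {\em $\bar A$--reflects at} a regular $\nu$ if there is an increasing continuous sequence $\langle X_\xi:\xi<\nu\rangle$ in $[\kappa]^{<\nu}$, with strictly increasing suprema $\delta_\xi$, such that
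\[\{\xi<\nu:\delta_\xi\in S\text{ and }A_{\delta_\xi}\subseteq X_\xi\}\]
is stationary. The principle $\Rfl(\bar A)$ says: if $\theta<\mu$ is regular and $S_j\subseteq S^\kappa_\theta$ is stationary for each $j<\omega_1$, then there are infinitely many regular $\nu\in(\aleph_1,\mu)$ at which every $S_j$ $\bar A$--reflects.
\end{definition}

Let $F$ be free, $K\leq F$, and let $\langle Y_j:j<\omega_1\rangle$ be an increasing sequence of sets with union $K$. Call $(F,K,\bar Y)$ {\em $\nu$--retractive} if for each $j$ there is a set of $\leq\nu$ homomorphisms $F\to K$ such that every subset of $Y_j$ of cardinality $<\nu$ is fixed pointwise by one of them.

\begin{proposition}\label{retract}
If $(F,K,\bar Y)$ is $\nu$--retractive for infinitely many regular $\nu>\aleph_1$, then $F/K$ is layered.
\end{proposition}

\begin{proof}
We begin with a special case.

\begin{claim}\label{single}
If for each $j$ some homomorphism $\pi_j:F\to K$ fixes all of $Y_j$, then $F/K$ is layered.
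\end{claim}

\noindent{\em Proof of the claim:} Let $F'\leq F$ be countable, and choose $j$ with $F'\cap K\subseteq Y_j$. The kernel of $(1-\pi_j)\rest F'$ is exactly $F'\cap K$, so $F'/(F'\cap K)$ embeds in $F$. Thus $F/K$ is $\aleph_1$--free, which suffices if $|F|\leq\aleph_1$. For larger $F$ use \ref{slices}(3) with $\theta=\aleph_1$. The slices of $F$ and $K$, with the images of the sets $Y_j\cap N_{\alpha+1}$ and the maps induced by the $\pi_j$, satisfy the same hypothesis. By induction on $|F|$, the group $F/K$ is filtered by layered groups. This proves the claim.

\medskip
Let $\nu_0<\nu_1<\cdots$ be among the given cardinals, and let $\theta$ be their supremum. We use induction on $|F|$. If $|F|>\theta$, use \ref{slices}(3) with this $\theta$. All the witnessing homomorphisms lie in $N_1$, so the slices are $\nu_n$--retractive for every $n$, and the induction hypothesis applies.

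Suppose $|F|\leq\theta$. A subgroup of $F/K$ of cardinality $<\theta$ is isomorphic to $F'/K'$, where $F'\leq F$, $K'=F'\cap K$ and $|F'|<\nu_n$ for some $n$. By adding to $F'$ part of a basis of $K$, we may assume that $K'$ is a summand of $K$. For each $j$, take a homomorphism $F\to K$ fixing $Y_j\cap K'$, restrict it to $F'$, and compose with a retraction $K\to K'$. By \ref{single}, $F'/K'$ is layered. So all subgroups of $F/K$ of cardinality $<\theta$ are layered. If $|F/K|<\theta$ we are done, and otherwise \ref{cited}(2) applies.
\end{proof}

\begin{theorem}\label{alllayered}
If $\Rfl(\bar A)$ holds for some $\bar A$, then every $\kappa$--free group of cardinality $\kappa$ is layered.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample with universe $\kappa$. Let $E$ be the club of limit $\delta$ which are subgroups $G_\delta$ of $G$. Since $G$ is not layered, there is a stationary set $S$ of $\delta\in E$ such that $G_{\delta'}/G_\delta$ is not layered for some $\delta'\in E$.

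For $\delta\in S$, \ref{cited}(2) gives $F_\delta\leq G$ with $|F_\delta|<\mu$ such that $F_\delta/K_\delta$ is not layered, where $K_\delta=F_\delta\cap G_\delta$. By adding part of a basis of $G_\delta$, we may assume there is a retraction $\rho_\delta:G_\delta\to K_\delta$. Give each $x\in K_\delta$ a {\em label} $(i,\varepsilon)$ such that $x=g_{\alpha_{\delta,i}}(\varepsilon)$. Let $Y_{\delta,j}$ be the set of those $x$ whose label has $\varepsilon<\mu_j$.

As $\mu$ is a strong limit, we can shrink $S$ so that:
\begin{itemize}
\item all $\delta\in S$ have the same cofinality $\theta$, and $F_\delta\subseteq G_{\delta'}$ for $\delta<\delta'$ in $S$;
\item for a fixed triple $(F,K,\bar Y)$ there are isomorphisms $e_\delta:(F,K,\bar Y)\to(F_\delta,K_\delta,\bar Y_\delta)$.
\end{itemize}
For fixed $j$, the function sending $y\in Y_j$ to the label of $e_\delta(y)$ has at most $(\theta\cdot\mu_j)^{|F|}<\mu$ possible values. Choose a stationary $S_j\subseteq S$ on which this function does not depend on $\delta$.

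Suppose every $S_j$ $\bar A$--reflects at $\nu$. We show that $(F,K,\bar Y)$ is $\nu$--retractive. By $\Rfl(\bar A)$ and \ref{retract}, this is a contradiction.

Fix $j$. Take $X_\xi$ and $\delta_\xi$ for $S_j$ as in \ref{ref}, and let $\Sigma\subseteq\nu$ be the stationary set there. Let $\gamma=\sup_\xi\delta_\xi<\kappa$. The group $G_\gamma$ is free and includes $F_{\delta_\xi}$ for $\xi\in\Sigma$. Fix a basis $I$ of it. For $\xi\in\Sigma$ let $\sigma_\xi:G_\gamma\to G_{\delta_\xi}$ fix $I\cap\delta_\xi$ and send the rest of $I$ to $0$. Put
\[\pi_\xi=e_{\delta_\xi}^{-1}\circ\rho_{\delta_\xi}\circ\sigma_\xi\circ e_{\delta_\xi}:F\longrightarrow K.\]

Let $y\in Y_j$, and let $(i,\varepsilon)$ be the common label of the $e_\delta(y)$ for $\delta\in S_j$. Since $|X_\xi|<\nu$ and the sequence is continuous, there is a club $E_y\subseteq\nu$ such that for $\xi\in E_y$ and all nonzero $\beta\in X_\xi$, the element $g_\beta(\varepsilon)$ is in the span of $I\cap\delta_\xi$. If $\xi\in E_y\cap\Sigma$, this applies to $\beta=\alpha_{\delta_\xi,i}$. So $\sigma_\xi$ fixes $e_{\delta_\xi}(y)$, and $\pi_\xi(y)=y$. Any intersection of fewer than $\nu$ of the clubs $E_y$ meets $\Sigma$. Hence $\{\pi_\xi:\xi\in\Sigma\}$ is as required for $j$.
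\end{proof}

We turn to the existence of almost free groups. Define $D_j(0)=\emptyset$ and, recursively,
\[D_j(\beta)=\bigcup_{\varepsilon<\mu_j}\big(\{g_\beta(\varepsilon)\}\cup D_j(g_\beta(\varepsilon))\big).\]
These sets increase with $j$, their union is $\beta$, and $|D_j(\beta)|\leq\mu_j$. Also $\alpha\in D_j(\beta)$ implies $D_j(\alpha)\subseteq D_j(\beta)$. Call $A\subseteq\kappa$ {\em linked} if there is one $j$ with $A\cap\beta\subseteq D_j(\beta)$ for all $\beta\in A$. The next argument is of a familiar kind; compare \cite{Sh108} and \cite{SV}.

\begin{proposition}\label{linked}
If $\lambda$ is supercompact and $\mu=\lambda^{+\omega_1}$, then there is a ladder system $\bar A$ such that $A_\gamma$ is linked whenever $\cf(\gamma)\geq\lambda$.
\end{proposition}

\begin{proof}
Let $\cf(\gamma)\geq\lambda$, and take a $\lambda$--complete ultrafilter on $\gamma$ containing the end segments. For each $\alpha<\gamma$ there is $j$ such that $\alpha\in D_j(\beta)$ for almost all $\beta$. So one $j$ works on a cofinal set $B$ of order type $\cf(\gamma)$. Call $x\subseteq B$ {\em covered} if $x\subseteq D_{j'}(\beta)$ for some $j'$ and some $\beta<\gamma$. It is then also covered using any larger $\beta$. All $x$ of cardinality $<\lambda$ are covered.

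By induction on $|x|$, all $x$ of cardinality $<\cf(\gamma)$ are covered. Indeed, let $\lambda\leq|x|<\cf(\gamma)$. Write $x$ as an increasing union of $\cf(|x|)$ smaller sets, and cover them all using one $\beta<\gamma$. No cardinal in $[\lambda,\mu)$ has cofinality $\omega_1$, so one $j'$ works for cofinally many of these sets.

Now choose increasing nonzero $\alpha_i\in B$ and $j_i$, for $i<\cf(\gamma)$, with $\{\alpha_{i'}:i'<i\}\subseteq D_{j_i}(\alpha_i)$. Pass to a cofinal subsequence on which $j_i$ is constant.
\end{proof}

The first alternative below is classical (see \cite[Ch.~VII]{EM}). The second follows Magidor and Shelah \cite{MgSh}; see also \cite[2.5]{Sh523}.

\begin{proposition}\label{exist}
Let $\lambda$ be inaccessible, $T\subseteq S^\lambda_\omega$ non-reflecting and stationary, and $\tau>\lambda$ regular. There is a non-free $\tau$--free group of cardinality $\tau$ provided that either
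\begin{enumerate}
\item there is a non-reflecting stationary $S\subseteq S^\tau_\lambda$, or
\item $\tau=\kappa$ and there is $\bar A$ with $A_\gamma$ linked whenever $\cf(\gamma)\geq\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) take any ladders $\langle\alpha_{\delta,i}:i<\lambda\rangle$ for $\delta\in S$, and let $f_\delta(j)=0$. In case (2) let $S=S^\kappa_\lambda$ and $f_\delta(j)=\otp(D_j(\delta))<\mu$; then $\delta'\in D_j(\delta)$ implies $f_{\delta'}(j)<f_\delta(j)$. Put $x_{\delta,i,j}=(\alpha_{\delta,i},j,f_\delta(j))$.

\begin{claim}\label{rect}
For each $\gamma<\tau$ there are $i_\delta<\lambda$ and $j_\delta<\omega_1$, for $\delta\in S\cap\gamma$, such that the $x_{\delta,i,j}$ with $i\geq i_\delta$ and $j\geq j_\delta$ are pairwise distinct.
\end{claim}

\noindent{\em Proof of the claim:} In case (1) use disjoint end segments. In case (2) use induction on $\gamma$. If $\gamma=\beta+1$ with $\beta\in S$, increase each earlier $i_\delta$ so that $\alpha_{\delta,i_\delta}>\sup(A_\beta\cap\delta)$, and let $i_\beta=j_\beta=0$.

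Let $\gamma$ be a limit. If $\cf(\gamma)\leq\lambda$, let $E$ be a club of $\gamma$ disjoint from $S$. Otherwise let $E$ be the set of limit points of $A_\gamma$ below $\gamma$. Add $0$ to $E$. If $\delta\in S$ lies strictly between consecutive points $\beta<\beta'$ of $E$, use the solution for $\beta'$, and increase $i_\delta$ so that $\alpha_{\delta,i_\delta}>\beta$. This handles all pairs $\delta'<\delta$ with $\delta\notin E$, so we may assume $\cf(\gamma)>\lambda$.

For each $\delta\in S\cap\gamma$ let $\delta^*=\min(A_\gamma\setminus(\delta+1))$, and make $j_\delta$ so large that $\delta\in D_{j_\delta}(\delta^*)$. For $\delta\in S\cap E$ let $i_\delta=0$, and also require $A_\gamma\cap\delta\subseteq D_{j_\delta}(\delta)$. This is possible: $\cf(\delta)>\omega_1$, so some $A_\gamma\cap D_j(\delta)$ is cofinal in $\delta$, and $A_\gamma$ is linked. Now let $\delta'<\delta\in E$ and $j\geq j_{\delta'},j_\delta$. Then $(\delta')^*\in D_j(\delta)$, hence $\delta'\in D_j(\delta)$ and $f_{\delta'}(j)<f_\delta(j)$. The claim follows.

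\medskip
Choose ladders $\eta_i$ for $i\in T$. For $\delta\in S$, $i\in T$ and $\omega\leq j<\omega_1$ consider the countable set
\[\{(0,x_{\delta,i,j})\}\ \cup\ \{(1,\delta,i,\beta):\beta<j\}\ \cup\ \{(2,\delta,j,\eta_i(n)):n<\omega\}.\]
The sets with $\delta<\gamma$ have a transversal. If $i\geq i_\delta$ and $j\geq j_\delta$, use the first part. If $j<j_\delta$, use the second part; for fixed $\delta,i$ these are countably many infinite sets. In the remaining cases use the third part, and disjoint end segments of the $\eta_i$ for $i<i_\delta$.

Suppose the whole family has a transversal. We use Fodor's lemma three times. There are fewer than $\tau$ pairs $(j,f_\delta(j))$ and $\alpha_{\delta,i}<\delta$, so the first part is used for only non-stationarily many $\delta$. Fix any other $\delta\in S$. For each $i\in T$ the second part is used for only non-stationarily many $j$, so the third is used for some $j(i)$. Finally, $j(i)$ and the chosen $\eta_i(n)$ are constant on a stationary subset of $T$, a contradiction. Now apply \ref{cited}(3).
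\end{proof}

\section{Preparing the universe}

The collapse in the next proof is that of Magidor \cite{Ma}, with length $\omega_1$.

\begin{proposition}\label{collapse}
From a model with $\omega_1$ supercompact cardinals we can obtain a model $\V_1$ of GCH with a supercompact $\lambda$ and no inaccessible above $\lambda$, in which the following holds. Let $\mu=\lambda^{+\omega_1}$, $\kappa=\mu^+$, and let $\bar A$ be as in \ref{linked}. Then there are unboundedly many regular $\nu<\mu$ such that, for all regular $\theta\in[\lambda,\nu)$, every stationary $S\subseteq S^\kappa_\theta$ $\bar A$--reflects at $\nu$.
\end{proposition}

\begin{proof}
Assume GCH. Let $\langle\lambda_j:j<\omega_1\rangle$ be increasing and continuous, with $\lambda=\lambda_0$ and all $\lambda_{j+1}$ supercompact, and let $\mu$ be its limit. Cutting the universe if necessary, assume there is no inaccessible above $\mu$. Apply \ref{laver} to $\lambda$. Then force with the full support iteration of the collapses $\Col(\lambda_j^+,{<}\lambda_{j+1})$, and call the result $\V_1$.

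The iteration is $(<\lambda^+)$--directed closed. The usual factoring into a small part and a closed part shows that the cardinals in $[\lambda,\mu)$ are now the $\lambda_j$ and $\lambda_j^+$, that $\kappa=\mu^+$ is preserved, and that GCH holds. (At a limit $\rho$ of the $\lambda_j$ we have $2^\rho=\rho^{\aleph_1}=\rho^+$, since no $\omega_1$--sequences are added.) So $\mu=\lambda^{+\omega_1}$ and $\lambda$ is still supercompact.

Let $\nu=\lambda_j^+$ and $\rho=\lambda_{j+1}$. In some $(<\nu)$--closed forcing extension of $\V_1$ there is an elementary embedding $\bj:\V_1\to M$ with critical point $\rho$, $\bj(\rho)>\kappa$ and $\bj\rest\kappa\in M$.
[Why? After the first $j$ stages $\rho$ is still supercompact; take a $2^\kappa$--supercompactness embedding. The collapse $\Col(\nu,{<}\bj(\rho))$ absorbs $\Col(\nu,{<}\rho)$ followed by the rest of the iteration, with a $(<\nu)$--closed quotient. That rest is $(<\rho)$--directed closed, so the pointwise image of its generic filter has an upper bound. Force with its image above this bound, and lift $\bj$.]

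In $M$ we have $\bj(\rho)=\nu^+$, so $|\kappa|=\cf(\kappa)=\nu$. Choose in $M$ an increasing continuous sequence $\langle X_\xi:\xi<\nu\rangle$ of sets of cardinality $<\nu$, with union $\kappa$ and strictly increasing suprema $\delta_\xi$. Let $S\subseteq S^\kappa_\theta$ be stationary in $\V_1$, where $\lambda\leq\theta<\nu$.

\begin{claim}
In the extension, $\{\xi<\nu:\delta_\xi\in S\text{ and }A_{\delta_\xi}\subseteq X_\xi\}$ is stationary.
\end{claim}

\noindent{\em Proof of the claim:} Work in $\V_1$. Let $q$ be a condition and $\dot E$ a name for a club of $\nu$. Take $N\prec\Hchi$ containing all the relevant objects, with $|N|=\mu\subseteq N$ and $\delta=N\cap\kappa\in S$. For $\alpha\in A_\delta$, the set $A_\delta\cap\alpha$ is included in some $D_{j'}(\alpha)\in N$, which has fewer than $\mu$ subsets. So all proper initial segments of $A_\delta$ belong to $N$.

For $i<\theta$ choose the first triple $(q_i,\xi_i,\beta_i)$ such that $q_i$ is above $q$ and the earlier $q_{i'}$, $\xi_i<\nu$ is above the earlier $\xi_{i'}$, $\beta_i<\kappa$, and
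\[q_i\Vdash\text{``}\xi_i\in\dot E\text{ and }\alpha_{\delta,i}\in\dot X_{\xi_i}\subseteq\beta_i\text{''}.\]
Each triple is definable from a proper initial segment of $A_\delta$ and parameters in $N$. So $\beta_i<\delta$. Let $\xi=\sup_i\xi_i$. An upper bound of the $q_i$ forces $\xi\in\dot E$ and $A_\delta\subseteq\dot X_\xi\subseteq\delta$. This proves the claim.

\medskip
For $\delta\in S$ we have $\bj(\delta)=\sup\bj[\delta]$ and $\bj(A_\delta)=\bj[A_\delta]$, since $\theta<\rho$. So the sets $\bj[X_\xi]$ show in $M$ that $\bj(S)$ $\bj(\bar A)$--reflects at $\nu=\bj(\nu)$. By elementarity, $S$ $\bar A$--reflects at $\nu$ in $\V_1$.
\end{proof}

\begin{proposition}\label{prep}
Assume GCH, $\lambda$ is supercompact, and there is no inaccessible above $\lambda$. There is a forcing $\bB$ of cardinality $\lambda$, preserving cofinalities and GCH, such that in $\V^{\bB}$:
\begin{description}
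\item[(a)] no inaccessible $\tau<\lambda$ is a G\"obel cardinal;
\item[(b)] $\lambda$ is supercompact after any $(<\lambda)$--directed closed $\lambda^+$--cc forcing of cardinality $\leq\lambda^+$.
\end{description}
\end{proposition}

\begin{proof}
Let $\ell$ be a Laver function. Let $\bB$ be the reverse Easton iteration which does two things at each inaccessible $\tau<\lambda$. First it forces with $\ell(\tau)$, if this names a $(<\tau)$--directed closed $\tau^+$--cc forcing of cardinality $\leq\tau^+$. Second, if $\tau$ is not weakly compact in the resulting model, it forces with $\NR(\tau,\omega)$ and then adds a Cohen subset of $\tau$. Stage $\tau$ is $\tau$--strategically closed, $\tau^+$--cc and of cardinality $\leq\tau^+$. So the usual factoring shows that cofinalities and GCH are preserved.

(a) Later stages add no subsets of $\tau$. So either $\tau$ is weakly compact and \ref{cited}(4) applies, or $\diamondsuit$ holds on a non-reflecting stationary subset of $S^\tau_\omega$ and \ref{ladder} applies.

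(b) Let $\dot\bQ$ name such a forcing, and let $H*g$ be generic for $\bB*\dot\bQ$. Let $\chi\geq\lambda^+$ be regular, and let $\bj:\V\to M$ be a $\chi$--supercompactness ultrapower with $\bj(\ell)(\lambda)=\dot\bQ$. Stage $\lambda$ of $\bj(\bB)$ begins with $\dot\bQ$. Let $g'$ be generic over $\V[H*g]$ for its second part. This part is trivial if $\lambda$ is weakly compact in $\V[H*g]$, since $M[H*g]$ has the same subsets of $\lambda$.

Work in $\V[H*g*g']$, where $M[H*g*g']$ is closed under $\chi$--sequences. The model $M$ has no inaccessible in $(\lambda,\chi^+]$, so the rest of $\bj(\bB)$ is $\chi^+$--strategically closed. It has at most $|\bj(\lambda^+)|\leq\chi^+$ dense subsets in $M[H*g*g']$. So we can build a generic filter for it and lift $\bj$ to $\V[H]$. Next, $\bj[g]$ is a directed set of cardinality $\leq\lambda^+$ in the target model, so it has an upper bound. The forcing $\bj(\bQ)$ has at most $\chi^+$ maximal antichains in that model. Build a generic filter containing the bound, and lift $\bj$ to $\V[H*g]$.

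Consequently every $\lambda$--tree of $\V[H*g]$ has a cofinal branch in $\V[H*g*g']$. The forcing for $g'$ is $\lambda$--strategically closed, so by deciding this branch level by level we get a cofinal branch in $\V[H*g]$. Thus $\lambda$ is weakly compact in $\V[H*g]$, and $g'$ is trivial. The lifted embedding therefore shows that $\lambda$ is $\chi$--supercompact in $\V[H*g]$.
\end{proof}

\section{The applications}

Let $\V_1$ satisfy the assumptions of \ref{prep}, and let $\V_2=\V_1^{\bB*\dot\bP}$, with $\bP$ from \S A.2 in either case. The forcing $\bB*\dot\bP$ has cardinality $\lambda^+$ and preserves cofinalities and GCH. In $\V_2$ the set $T$ is non-reflecting and stationary, by \ref{iter}. By \ref{basic} and \ref{prep}(b):
\begin{description}
\item[$(\boxtimes)$] over $\V_2$, the forcing $\bR$ has cardinality $\lambda$, adds no sequences of length $<\lambda$, and makes $\lambda$ supercompact.
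\end{description}

Also, $\bR$ preserves every stationary $S\subseteq\lambda\setminus T$.
[Why? Let $e\in\bR$ and let $\dot E$ name a club. Choose a limit $\delta\in S$ above $\max(e)$ such that, for all $\beta<\delta$, each condition with maximum below $\delta$ has an extension with maximum in $(\beta,\delta)$ forcing $\dot E$ to meet $(\beta,\delta)$. Take a club of $\delta$ disjoint from $T$. Starting from $e$, make such extensions repeatedly, each passing a new point of this club, and take closures of unions at limits. We reach a condition with maximum $\delta$, and it forces $\delta\in\dot E$.]

\begin{proposition}\label{white}
Work in $\V_2$. In the full case every $\lambda$--free group is Whitehead. In the layered case every layered $\lambda$--free group is Whitehead.
\end{proposition}

\begin{proof}
By $(\boxtimes)$ and \ref{cited}(4), a group is $\lambda$--free if and only if $\bR$ forces it to be free. Let $G$ be as in the statement. We use induction on $|G|$. If $|G|<\lambda$, then $G$ is free.

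Suppose $G$ has universe $\lambda$. Take an increasing continuous chain of $N_\alpha\prec\Hchi$, of cardinality $<\lambda$, with $\omega_1\cup\{G\}\subseteq N_0$, such that the sets $N_\alpha\cap\lambda$ are ordinals forming a club $E$. In the layered case the quotients $(G\rest\gamma')/(G\rest\gamma)$, for $\gamma<\gamma'$ in $E$, are layered by \ref{slices}(2). Let $\Gamma$ be the set of $\gamma\in E$ for which some such quotient is not free. In $\V_2^{\bR}$ the group $G$ is free and these quotients remain non-free, so $\Gamma$ is non-stationary there. Hence $\Gamma\setminus T$ is non-stationary in $\V_2$. Shrink $E$ to avoid it. Then $(G,c,E)$ is a task for every cocycle $c$, and $G$ is Whitehead by $(\boxplus)$.

Suppose $|G|>\lambda$, and let $\dot I$ be an $\bR$--name for a basis of $G$. Use \ref{slices}(3) with $\theta=\lambda$ and parameter $(\bR,\dot I)$, so that $\bR\subseteq N_1$. If $x\in G\cap N_\alpha$, then every possible value of the expansion of $x$ in $\dot I$ belongs to $N_\alpha$. So $G\cap N_\alpha$ is forced to be spanned by $\dot I\cap N_\alpha$. Hence all the slices $G[N_\alpha,N_{\alpha+1}]$ are forced to be free, that is, they are $\lambda$--free. They are layered if $G$ is. By induction they are Whitehead, and by \ref{cited}(1) so is $G$.
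\end{proof}

\begin{conclusion}[Theorem \ref{main}]
Let $\V_1$ be as in \ref{collapse}, and use the layered case. Then in $\V_2$, GCH holds, $\kappa=\lambda^{+\omega_1+1}$ is a G\"obel cardinal, and no inaccessible cardinal is a G\"obel cardinal.
\end{conclusion}

\begin{proof}
There is no inaccessible above $\lambda$. The cardinal $\lambda$ is not a G\"obel cardinal by \ref{iter}. Neither is any smaller inaccessible, by \ref{prep}(a) and because $\bP$ adds no bounded subsets of $\lambda$.

Keep the functions $g_\beta$ and the system $\bar A$ of $\V_1$. Cofinalities are preserved, so \ref{exist}(2) applies in $\V_2$. Thus there is a non-free $\kappa$--free group of cardinality $\kappa$. By \ref{alllayered} and \ref{white}, it remains to verify $\Rfl(\bar A)$ in $\V_2$. Let $S_j\subseteq S^\kappa_\theta$ be stationary for $j<\omega_1$.

{\sc Case 1:} $\theta\geq\lambda$. Since $\bB*\dot\bP$ has cardinality $\lambda^+$, each $S_j$ includes a stationary set from $\V_1$, and stationary subsets of regular $\nu>\lambda^+$ are preserved. So all sufficiently large $\nu$ given by \ref{collapse} work.

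{\sc Case 2:} $\theta<\lambda$. The $S_j$ remain stationary in $\V_2^{\bR}$. In that model take a $\kappa$--supercompactness embedding $\bj$ with critical point $\lambda$. For $\delta\in S^\kappa_\theta$ we have $\bj(\delta)=\sup\bj[\delta]$ and $\bj(A_\delta)=\bj[A_\delta]$. So the sequence $\langle\bj[\omega\cdot\xi]:\xi<\kappa\rangle$ shows, in the target model, that every $\bj(S_j)$ $\bj(\bar A)$--reflects at $\kappa<\bj(\lambda)$. By elementarity, there are unboundedly many regular $\nu<\lambda$ at which all the $S_j$ $\bar A$--reflect. By $(\boxtimes)$, the witnesses lie in $\V_2$.
\end{proof}

\begin{conclusion}[Theorem \ref{second}]
From a supercompact $\lambda$ with an inaccessible above it, we obtain a model of GCH in which $\lambda$ is inaccessible, every $\lambda$--free group is Whitehead, and every regular $\tau\geq\lambda$ is a G\"obel cardinal.
\end{conclusion}

\begin{proof}
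Assume GCH, let $\iota$ be the first inaccessible above $\lambda$, and apply \ref{laver}. Force with the reverse Easton iteration of $\NR(\tau,\lambda)$ over the regular $\tau\in(\lambda^+,\iota)$. It is $(<\lambda)$--directed closed and preserves cofinalities and GCH, and the stages after $\tau$ add no subsets of $\tau$. Let $\V_1$ consist of the sets of rank $<\iota$ in this extension. It satisfies the assumptions of \ref{prep}. Form $\V_2$ using the full case.

By \ref{white}, all $\lambda$--free groups of $\V_2$ are Whitehead. Every regular $\tau>\lambda$ carries a non-reflecting stationary subset of $S^\tau_\lambda$ in $\V_2$. For $\tau=\lambda^+$ take $S^{\lambda^+}_\lambda$ itself; for larger $\tau$ the set added above survives forcing of cardinality $\lambda^+$. So \ref{exist}(1) gives a non-free $\tau$--free group of cardinality $\tau$. For $\tau=\lambda$, the ranges of the ladders on $T$ have no transversal by Fodor's lemma, while any fewer than $\lambda$ of them have one. So \ref{cited}(3) applies.
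\end{proof}

\end{document}
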